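\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\G{\mathcal{G}}
\def\U{\mathcal{U}}
\def\X{\mathcal{X}}
\def\Qb{\overline{\Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Li's finiteness conjecture]{Classification of the matrices satisfying Li's finiteness conjecture for self-affine measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a self-affine measure on $\R^n$ with an expanding integer matrix $M$ and integer digits. If $\widehat{\mu}$ vanishes at an integer point, then $L^2(\mu)$ contains infinitely many mutually orthogonal exponentials. In every dimension, we determine the matrices $M$ for which the converse holds for all digit sets and all weights (Theorem \ref{main-theorem}). The answer is an explicit condition on the $p$-adic sizes of the eigenvalues. This decides, for each matrix, the finiteness assertion in a conjecture of J.-L. Li, to which Wang and Tang recently gave a planar counterexample. It also leads to a complete criterion for consecutive collinear digits and arbitrary $M$.
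\end{abstract}

\maketitle

\section{Introduction}

Let $M\in M_n(\Z)$ be {\it expanding}, that is, all its eigenvalues have modulus greater than $1$. Let $\D\subset\Z^n$ be a finite set with $\#\D\ge2$, and let $\omega=(\omega_d)_{d\in\D}$ be a probability vector with positive entries. The {\it self-affine measure} $\mu=\mu_{M,\D,\omega}$ is the Borel probability measure determined by
$$
\mu(E)=\sum_{d\in\D}\omega_d\,\mu(ME-d).
$$
For equal weights we write $\mu_{M,\D}$. A set $\Lambda\subset\R^n$ is a {\it bi-zero set} of $\mu$ if the functions $e^{2\pi i\ip{\lambda}{x}}$, $\lambda\in\Lambda$, are mutually orthogonal in $L^2(\mu)$. The measure is {\it spectral} if some such family is a basis. This paper is about the following question.

\medskip

{\bf (Qu):} When does $\mu_{M,\D,\omega}$ have an infinite bi-zero set?

\medskip

The question goes back to Jorgensen and Pedersen \cite{JP}, who showed that the middle-third Cantor measure carries at most two orthogonal exponentials. Hu and Lau \cite{HL} answered the analogous question for all Bernoulli convolutions, and Lu \cite{Lu} recently obtained a necessary condition on a real contraction ratio for arbitrary integer digits on the line.

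\medskip

In higher dimensions the study was begun by Dutkay and Jorgensen \cite{DJ} and Li \cite{Li08}. One sufficient condition is well known and easy (Lemma \ref{lem-easy}):
\begin{equation}\label{IZ}
\widehat{\mu}(x)=0\quad\text{for some }x\in\Z^n.
\end{equation}
When the mask function of $\D$ has finitely many zeros modulo $\Z^n$, all rational, this condition is also necessary \cite{Li15}, and sharp bounds for finite bi-zero sets are available in many cases (see e.g. \cite{LDL}). For a general digit set, however, the zeros of the mask form a real algebraic subset of the torus, which may be curved and of high dimension.

\medskip

Even flat zero sets of positive dimension cause difficulty. For the collinear digits $\{0,1,\dots,q-1\}v$, where $v$ is a cyclic vector of $M$, Liu and Luo \cite{LL} proved that $\gcd(q,\det M)>1$ yields an infinite bi-zero set. They obtained a necessary and sufficient condition when the characteristic polynomial is $x^n+c$.

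\subsection{A review of Li's conjecture.}
Let $\mathcal S(M)$ be the additive semigroup generated by the primes dividing $\det M$. Lam and Leung \cite{LamLeung} proved that the number of terms in a vanishing sum of $N$-th roots of unity is a sum of primes dividing $N$. A zero of $\widehat\mu_{M,\D}$ in $\Z^n$ gives such a sum with $\#\D$ terms and with $N$ a power of $|\det M|$. Hence
\begin{equation}\label{eq-LL}
\mu_{M,\D}\text{ satisfies \eqref{IZ}}\ \Longrightarrow\ \#\D\in\mathcal S(M).
\end{equation}
In 2008, Li proposed the following.

\begin{conjecture}[Li, \cite{Li08}]\label{conj}
Suppose that $\#\D\notin\mathcal S(M)$. Then
\begin{enumerate}
\item[(A)] $\mu_{M,\D}$ is not spectral;
\item[(B)] every bi-zero set of $\mu_{M,\D}$ is finite.
\end{enumerate}
\end{conjecture}

The two assertions were separated very recently.

\begin{theorem}[Wang and Tang, \cite{WT}]
If $\widehat{\mu}_{M,\D}$ has no zero in $\Z^n$, then the closed span of every orthogonal family of exponentials has infinite codimension in $L^2(\mu_{M,\D})$. In particular {\rm (A)} is true. On the other hand, {\rm (B)} fails for a certain pair $(M,\D)$ in the plane.
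\end{theorem}

Thus \eqref{IZ} is necessary for a basis, but not always for an infinite bi-zero set. What remains is to find out for which matrices (B) is true, and for which matrices \eqref{IZ} is the answer to (Qu).

\subsection{Main Results.}
We solve both problems in every dimension, with no hypothesis on the zeros of the mask. Let $r$ be the least common multiple of the orders of those roots of unity which are quotients of two eigenvalues of $M$, and put
$$
T=M^r.
$$
Then no quotient of two distinct eigenvalues of $T$ is a root of unity.

\begin{Def}\label{def-res}
A non-constant monic polynomial $f\in\Z[x]$ with $f(0)\ne0$ is {\it resonant} if, for every prime $p\mid f(0)$, the smallest absolute value of a root of $f$ in $\Qb_p$ is attained by at least two roots, counted with multiplicity. The matrix $M$ is {\it resonant} if the minimal polynomial of $T$ has a resonant divisor.
\end{Def}

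This can be read off from finitely many Newton polygons. For instance, matrices with a scalar power and $\operatorname{diag}(3,5,7)$ are non-resonant, whereas $\operatorname{diag}(3,5,15)$ and all non-diagonalizable matrices are resonant (see Section \ref{sec-final}).

\begin{theorem}\label{main-theorem}
Let $M\in M_n(\Z)$ be expanding. The following are equivalent.
\begin{enumerate}
\item[(i)] $M$ is non-resonant.
\item[(ii)] For all $\D\subset\Z^n$ and all $\omega$, the measure $\mu_{M,\D,\omega}$ has an infinite bi-zero set if and only if its Fourier transform has a zero in $\Z^n$.
\end{enumerate}
Moreover, assertion {\rm (B)} of Conjecture \ref{conj} holds for $M$ and all digit sets if and only if $M$ is non-resonant or $6\mid\det M$.
\end{theorem}

The alternative $6\mid\det M$ appears only because $\mathcal S(M)$ then contains every integer $\ge2$, so that the conjecture is vacuous.

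For $v\in\Z^n\setminus\{0\}$, let $f_v$ be the monic rational polynomial of least degree with $f_v(T)v=0$. It divides the minimal polynomial of $T$, so $f_v\in\Z[x]$. Our second theorem completes the result of Liu and Luo. It holds for all matrices, resonant or not.

\begin{theorem}\label{thm-collinear}
Let $M\in M_n(\Z)$ be expanding, $v\in\Z^n\setminus\{0\}$, $q\ge2$ and $\D=\{0,1,\dots,q-1\}v$. Then $\mu_{M,\D}$ has an infinite bi-zero set if and only if $\gcd(q,f_v(0))>1$ or $f_v$ has a resonant divisor.
\end{theorem}

\noindent{\bf Outline of the Proof of Theorem \ref{main-theorem}.} The Fourier transform $\widehat\mu$ is an infinite product. So each pair $\lambda_i,\lambda_j$ in a bi-zero set has a {\it level} $k_{ij}$, the index of a factor vanishing at $\lambda_j-\lambda_i$.
\begin{enumerate}
\item[(1)] By Ramsey's theorem, all pairs may be assumed to give vanishing sums of the same shape. The use of Ramsey's theorem on bi-zero sets is due to An, He and Lai \cite{AHL}. The levels then follow one of three patterns (Lemma \ref{lem-types}).
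\item[(2)] In Subsection \ref{sub-tame}, we show that the first two patterns force \eqref{IZ}, whatever $M$ is. The curved part of the zero set is removed by the uniform bounds of Evertse, Schlickewei and Schmidt \cite{ESS}.
\item[(3)] In Subsection \ref{sub-wild}, we show that the third pattern forces $M$ to be resonant.
\item[(4)] In Section \ref{sec-res}, we construct an infinite bi-zero set without \eqref{IZ} for every resonant matrix, and deduce both theorems.
\end{enumerate}

\subsection{Notation.}
We write $e(x)=e^{2\pi ix}$, and $M^*$ for the transpose of $M$. The Fourier transform and the {\it mask function} are
$$
\widehat\mu(\xi)=\int e(\ip{\xi}{x})\,d\mu(x),\qquad m(\xi)=\sum_{d\in\D}\omega_d\,e(\ip{\xi}{d}).
$$
We have $\widehat\mu(\xi)=\prod_{k\ge1}m(M^{*-k}\xi)$, and the product vanishes only if a factor does. Hence $\Lambda$ is a bi-zero set exactly when, for all distinct $\lambda,\lambda'\in\Lambda$, there is $k\ge1$ with $m(M^{*-k}(\lambda-\lambda'))=0$.

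The symbols $\Z_p,\Q_p$ denote the $p$-adic integers and numbers. We write $h$ for the absolute logarithmic height. The height of a tuple lies between the maximum and the sum of the heights of its coordinates. If $F$ is a number field and $|\cdot|_p$ extends the $p$-adic absolute value to $F$, then Liouville's inequality reads
\begin{equation}\label{eq-Liou}
\big|\log|x|_p\big|\le [F:\Q]\,h(x),\qquad x\in F^*.
\end{equation}
The {\it rank} of an abelian group $\Gamma$ is $\dim_\Q(\Gamma\otimes\Q)$.

\section{Preliminaries}

\subsection{Basic Setup}
We begin with the known direction of the criterion.

\begin{Lem}\label{lem-easy}
If \eqref{IZ} holds, then $\mu$ has an infinite bi-zero set.
\end{Lem}

\begin{proof}
There are $\xi$ and $k\ge1$ with $m(\xi)=0$ and $M^{*k}\xi\in\Z^n$. Put $\lambda_j=M^{*kj}\xi$ for $j\ge1$. If $i<j$, then $M^{*-ki}(\lambda_i-\lambda_j)\in\xi+\Z^n$, which consists of zeros of $m$.
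\end{proof}

We use the infinite Ramsey theorem \cite{R}: if the pairs (or the triples) of an infinite set are colored with finitely many colors, then some infinite subset is monochromatic.

For a sequence $u$ indexed by $\Z$, put $(Su)(k)=u(k-1)$. If $f(0)\neq0$, the solutions of $f(S)u=0$ are the sums $\sum_\theta P_\theta(k)\theta^{-k}$, where $\theta$ runs over the distinct roots of $f$ and $\deg P_\theta$ is less than the multiplicity of $\theta$. In particular, $u(k)=\ip{\lambda}{T^{-k}v}$ has this form, because $f_v(S)u=0$.

\begin{theorem}[Schmidt, \cite{S}]\label{thm-S}
Let $\gamma_l\in\C^*$ be finitely many numbers, no quotient $\gamma_l/\gamma_{l'}$ $(l\ne l')$ being a root of unity. If $P_l\in\C[x]$ are non-zero, then the number of $k\in\Z$ with $\sum_lP_l(k)\gamma_l^k=0$ is bounded in terms of $\sum_l(1+\deg P_l)$ alone.
\end{theorem}

\subsection{Linear equations near a multiplicative group.}
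A solution of
\begin{equation}\label{eq-unit}
a_1y_1+\dots+a_ty_t=1
\end{equation}
is {\it non-degenerate} if no non-empty subsum of the left side vanishes.

\begin{theorem}[Evertse, Schlickewei and Schmidt, {\cite[Theorems 1.1 and 2.1]{ESS}}]\label{thm-ESS}
\
\begin{enumerate}
\item[(a)] Let $K$ be an algebraically closed field of characteristic $0$, let $a_i\in K^*$, and let $\Gamma\subset(K^*)^t$ be a group of finite rank $\rho$. The number of non-degenerate solutions of \eqref{eq-unit} in $\Gamma$ is at most $\exp((6t)^{3t}(\rho+1))$.
\item[(b)] Let $t\ge2$ and let $\Gamma\subset(\Qb^*)^t$ be a group of finite rank $\rho$. The solutions of $y_1+\dots+y_t=1$ of the form $y_i=x_iz_i$, where ${\bf x}\in\Gamma$, ${\bf z}\in(\Qb^*)^t$ and
$$
h({\bf z})\le t^{-1}\exp(-(4t)^{3t})\,(1+h({\bf x})),
$$
lie in at most $\exp((5t)^{3t}(\rho+1))$ proper linear subspaces of $\Qb^{\,t}$.
\end{enumerate}
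\end{theorem}

We need three consequences of (b). The first two adapt the induction and the specialization in \cite[Sections 3 and 4]{ESS}. Put $\varepsilon_t=t^{-2}\exp(-(4t)^{3t})$.

\begin{Lem}\label{lem-alg}
There are numbers $N(t,\rho)$ with the following property. If $a_i\in\Qb^*$ and $\Gamma\subset\Qb^*$ is a group of rank at most $\rho$, then \eqref{eq-unit} has at most $N(t,\rho)$ non-degenerate solutions with all $y_i\in\{xz: x\in\Gamma,\ z\in\Qb^*,\ h(z)\le\varepsilon_t\}$.
\end{Lem}

\begin{proof}
We use induction on $t$, noting that $\varepsilon_t$ decreases. The case $t=1$ is trivial. For $t\ge2$, apply Theorem \ref{thm-ESS}(b) to the group generated by $\Gamma^t$ and $(a_1,\dots,a_t)$. The solutions lie in boundedly many proper subspaces. In one such subspace we can eliminate a variable, say $y_t$, and get an equation $\sum_{i<t}a_i'y_i=1$.

For a given solution, take a minimal set $J\subset\{1,\dots,t-1\}$ with $\sum_{i\in J}a_i'y_i=1$. This equation is non-degenerate, so there are boundedly many choices of $J$ and $(y_i)_{i\in J}$. For each choice, the other variables form a non-degenerate solution of $\sum_{i\notin J}a_iy_i=1-\sum_{i\in J}a_iy_i\ne0$, and the induction hypothesis applies again.
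\end{proof}

For $\beta=(\beta_1,\dots,\beta_s)\in\R^s$ and $\delta>0$, let
$$
E_\delta(\beta)=\Big\{\sum_{l}c_l\beta_l:\ c_l\in\Q,\ |c_l|\le\delta\Big\}.
$$
In the next lemma it is essential that $\delta$ does not depend on $V$, and that the bound does not depend on $s$ or $\beta$.

\begin{Lem}\label{lem-complex}
Let $a_i\in\C^*$ and $\beta\in\R^s$. There is $\delta>0$ such that, for every $\Q$-subspace $V\subset\R$ of dimension at most $\rho$, equation \eqref{eq-unit} has at most $N(t,\rho)$ non-degenerate solutions with all $y_i\in e(V+E_\delta(\beta))$.
\end{Lem}

\begin{proof}
Let ${\bf x}=(x_1,\dots,x_g)$ be a transcendence basis of $\Q(e(\beta_1),\dots,e(\beta_s))$. Choose non-zero $P_l\in\Z[X_1,\dots,X_g,Y]$ with $P_l({\bf x},e(\beta_l))=0$. If ${\bf x}'$ is a tuple of roots of unity, the coefficients of $P_l({\bf x}',Y)$ have bounded height. So there is $H>0$, independent of ${\bf x}'$, which bounds the heights of the roots of $P_l({\bf x}',Y)$ whenever this polynomial is non-zero. Put $\delta=\varepsilon_t/(sH)$.

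Take finitely many distinct solutions as in the statement. Write each coordinate as $\gamma\zeta$ with $\gamma\in e(V)$ and $\zeta\in e(E_\delta(\beta))$. Let $\mathcal R\subset\C$ be the $\Q[{\bf x}]$-algebra generated by the following non-zero numbers and their inverses: the $a_i$, the $e(\beta_l)$, the leading coefficients of the $P_l({\bf x},Y)$, all the factors $\gamma$ and $\zeta$, all subsums of \eqref{eq-unit} at our solutions, and all non-zero differences of their coordinates.

By \cite[Proposition 5.23]{AM}, there is a non-zero element of $\Q[{\bf x}]$ such that every homomorphism $\Q[{\bf x}]\to\Qb$ which does not annihilate it extends to $\mathcal R$. Tuples of roots of unity are Zariski dense. Hence there is a homomorphism $\varphi:\mathcal R\to\Qb$ sending each $x_i$ to a root of unity, and then $h(\varphi(e(\beta_l)))\le H$.

Each $\zeta$ satisfies $\zeta^b=\prod_le(\beta_l)^{b_l}$ with integers $b\ge1$ and $|b_l|\le\delta b$. So $h(\varphi(\zeta))\le s\delta H=\varepsilon_t$. The $\varphi(\gamma)$ generate a group of rank at most $\rho$. Finally, $\varphi$ sends our solutions to distinct non-degenerate solutions of $\sum\varphi(a_i)y_i=1$. Lemma \ref{lem-alg} completes the proof.
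\end{proof}

Statements like the next one are familiar from the work of Corvaja and Zannier \cite{CZ}. We need a version with a fixed $\varepsilon_0$.

\begin{Lem}\label{lem-moving}
Let $\gamma_0,\dots,\gamma_t\in\Qb^*$, no quotient $\gamma_l/\gamma_{l'}$ $(l\ne l')$ being a root of unity. There is $\varepsilon_0>0$ with the following property. Suppose that $x_j\in\Z$, $|x_j|\to\infty$, $B_{lj}\in\Qb$, and
$$
\sum_{l}B_{lj}\gamma_l^{x_j}=0,\qquad h(B_{lj})\le\varepsilon_0|x_j|+O(1).
$$
Then $B_{0j}=\dots=B_{tj}=0$ for all large $j$.
\end{Lem}

\begin{proof}
By Kronecker's theorem, $c=\min_{l\ne l'}h(\gamma_l/\gamma_{l'})>0$. Take $\varepsilon_0$ small in terms of $c$ and $t$. Suppose there is a counterexample. After passing to a subsequence, $L=\{l:B_{lj}\ne0\}$ is non-empty and independent of $j$. Choose a counterexample with $\#L$ minimal, and fix $l_0\in L$. The numbers
$$
y_{lj}=(\gamma_l/\gamma_{l_0})^{x_j}\cdot(-B_{lj}/B_{l_0j}),\qquad l\in L\setminus\{l_0\},
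$$
have sum $1$, so $\#L\geq2$. The first factor has height at least $c|x_j|$, and the second at most $2\varepsilon_0|x_j|+O(1)$. This excludes $\#L=2$. If $\#L\ge3$, Theorem \ref{thm-ESS}(b) gives constants $b_l$, not all zero, with $\sum_{l\ne l_0}b_ly_{lj}=0$ for infinitely many $j$. Then $\sum_{l\ne l_0}b_lB_{lj}\gamma_l^{x_j}=0$ is a smaller counterexample.
\end{proof}

\section{Non-resonant matrices}

The aim of this section is the following theorem. Since $f_w$ divides the minimal polynomial of $T$, its second alternative cannot occur when $M$ is non-resonant.

\begin{theorem}\label{thm-nec}
Let $M\in M_n(\Z)$ be expanding, and suppose that $\mu_{M,\D,\omega}$ has an infinite bi-zero set. Then either \eqref{IZ} holds, or $f_w$ has a resonant divisor for some non-zero $w\in\D-\D$.
\end{theorem}

Let $\lambda_1,\lambda_2,\dots$ be distinct points of a bi-zero set. For $i<j$ choose $k_{ij}\ge1$ with
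$$
\sum_{d\in\D}\omega_d\,e(\ip{\lambda_j-\lambda_i}{M^{-k_{ij}}d})=0,
$$
and choose a partition of $\D$ into {\it blocks} $\B$ giving minimal vanishing subsums. By Ramsey's theorem, we may assume that the partition is the same for all pairs, and that $k_{ij}\equiv k_0\pmod r$ with a fixed $k_0\in(-r,0]$. Replace $\lambda_i$ by $M^{*-k_0}\lambda_i$ and $k_{ij}$ by $(k_{ij}-k_0)/r$. The same equations then hold with $T$ in place of $M$. From now on we use only these equations, and we relabel whenever we pass to a subsequence.

Fix a digit $d_\B$ in each block. Let $W_0$ be the set of all differences $d-d_\B$ with $d\in\B\setminus\{d_\B\}$, and let $W\subset\Z^n$ be the group it generates. Let $\X$ be the set of homomorphisms $z:W\to\C^*$ which give, for every block $\B$, a non-degenerate solution of
\begin{equation}\label{eq-block}
\sum_{d\in\B\setminus\{d_\B\}}(-\omega_d/\omega_{d_\B})\,z(d-d_\B)=1 .
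\end{equation}
The trivial character is not in $\X$, because the weights are positive. By construction,
\begin{equation}\label{eq-z}
z_{ij}\in\X,\qquad\text{where}\quad z_{ij}(w)=e(\ip{\lambda_j-\lambda_i}{T^{-k_{ij}}w}).
\end{equation}

\begin{Lem}\label{lem-types}
After passing to a subsequence, one of the following holds.
\begin{enumerate}
\item[(I)] $k_{ij}=k_i$ for all $i<j$, and $k_i\to\infty$.
\item[(II)] $k_{ij}=K_j+\tau_i$ for all $i<j$, where $K_j,\tau_i\in\Z$ and $K_j\to\infty$.
\item[(III)] $k_{ij}\to\infty$ and $|k_{ij}-k_{i'j}|\to\infty$ as $j\to\infty$, for all $i\ne i'$.
\end{enumerate}
\end{Lem}

\begin{proof}
By a diagonal argument, we may assume that $k_{ij}$ and $k_{ij}-k_{i'j}$ converge in $\Z\cup\{\pm\infty\}$ as $j\to\infty$, for all $i,i'$.

Suppose that $k_i=\lim_jk_{ij}$ is finite for infinitely many $i$. A sufficiently sparse sequence of these indices has $k_{ij}=k_i$. For indices with a common value $k_i=k$, the vectors $\big(\sqrt{\omega_d}\,e(\ip{\lambda_i}{T^{-k}d})\big)_{d\in\D}$ are orthonormal. So each value occurs at most $\#\D$ times, and (I) holds.

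Otherwise we may assume that $k_{ij}\to\infty$ for all $i$. Call $i$ and $i'$ equivalent if $k_{ij}-k_{i'j}$ has a finite limit. If some class is infinite, a sufficiently sparse sequence in it satisfies (II). If not, one index from each class gives (III).
\end{proof}

Each of the three patterns is inherited by subsequences.

\begin{Lem}\label{lem-zj}
In cases {\rm (II)} and {\rm (III)}, after passing to a subsequence, $z_{ij}=z_j$ does not depend on $i$.
\end{Lem}

\begin{proof}
Color a triple $i<i'<j$ according to whether $z_{ij}=z_{i'j}$. By Ramsey's theorem, we need only exclude the case in which $z_{1j},\dots,z_{j-1,j}$ are distinct for every $j$.

Fix $s>\prod_\B N(\#\B-1,n)$, and let $\beta$ list the coordinates of $\lambda_1,\dots,\lambda_s$. Choose $\delta$ as in Lemma \ref{lem-complex} for all the equations \eqref{eq-block}. Let $V_j$ be the $\Q$-span of the $n$ coordinates of $\lambda_j$. For $i\le s$ and $w\in W_0$, the vector $T^{-k_{ij}}w$ is rational and tends to $0$ as $j\to\infty$. Thus $z_{ij}(w)\in e(V_j+E_\delta(\beta))$ for large $j$. By Lemma \ref{lem-complex}, $z_{1j},\dots,z_{sj}$ cannot be distinct.
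\end{proof}

\subsection{The first two patterns.}\label{sub-tame}

\begin{Lem}\label{lem-const}
In cases {\rm (I)} and {\rm (II)}, after passing to a subsequence, all $z_{ij}$ are equal to one character $\psi$ of finite order.
\end{Lem}

\begin{proof}
\noindent\underline{\textbf{Case (I).}} By Ramsey's theorem, we may assume that $z_{ij}=z_{ij'}$ holds either for all triples $i<j<j'$ or for none. We first exclude the second possibility.

Let $K=\C^\N/\mathfrak u$ be the ultrapower along a non-principal ultrafilter $\mathfrak u$. It is an algebraically closed field containing $\C$. The classes of the sequences $(e(\ip{\lambda_j}{x}))_j$ define a homomorphism $\chi:\Q^n\to K^*$. The class of $(z_{ij}(w))_j$ is
$$
\zeta_i(w)=\chi(T^{-k_i}w)\,e(-\ip{\lambda_i}{T^{-k_i}w}),
$$
and $\zeta_i$ solves each equation \eqref{eq-block} non-degenerately in $K$. Since the $z_{ij}$, $j>i$, are distinct, there is $w_i\in W_0$ with $\zeta_i(w_i)\notin\C$. Put $x_i=T^{-k_i}w_i$. Then $\chi(x_i)\notin\C$ and $x_i\to0$.

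The field $E=\C(\chi(\Z^n))$ is finitely generated over $\C$, so it is the function field of a normal projective variety. Let $\nu_1,\dots,\nu_g$ be the orders of vanishing along the finitely many prime divisors on which some element of $\chi(\Z^n)$ has a zero or a pole. The map $x\mapsto(\nu_l(\chi(x)))_l$ on $\Z^n$ extends to a linear map $\Phi:\Q^n\to\Q^g$. If $\Phi x=0$, then a power of $\chi(x)$ has neither zeros nor poles, and so $\chi(x)\in\C$. Therefore
\begin{equation}\label{eq-Phi}
\Phi x_i\ne0,\qquad \Phi x_i\to0 .
\end{equation}

Let $\overline E$ be the algebraic closure of $E$ in $K$, and let $\sigma\in\operatorname{Gal}(\overline E/E)$. Each $\zeta_i(w)$ has a power in $E$, so $\sigma\zeta_i(w)/\zeta_i(w)$ is a root of unity. Moreover $\sigma\zeta_i$ is again a non-degenerate solution of \eqref{eq-block}. Apply Theorem \ref{thm-ESS}(a) with $\rho=0$, absorbing the values of $\zeta_i$ into the coefficients. It shows that the number $b_i$ of values of $\sigma\chi(x_i)/\chi(x_i)$ is bounded independently of $i$. These values form a group, since $E$ contains all roots of unity. Hence $\chi(x_i)^{b_i}\in E$, and taking orders of vanishing gives $b_i\Phi x_i\in\Z^g$. This contradicts \eqref{eq-Phi}.

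So $z_{ij}$ depends only on $i$, which means that
$$
\ip{\lambda_{j+1}-\lambda_j}{T^{-k_i}w}\in\Z\qquad(i<j,\ w\in W).
$$
For large $j$, the group $T^{-k_j}W$ lies in the $\Q$-span of the groups $T^{-k_i}W$, $i<j$. Thus $z_{j,j+1}$ has finite order. By Theorem \ref{thm-ESS}(a), $\X$ has only finitely many elements of finite order, and we pass to a subsequence on which the same one occurs.

\medskip

\noindent\underline{\textbf{Case (II).}} We may assume that $z_{ij}=z_j$, and that the $\tau_i$ are all equal or all distinct. Suppose they are equal, and let $w\in W$. From $z_{1j}=z_{2j}$ we see that $\ip{\lambda_2-\lambda_1}{T^{-k_{1j}}w}$ is an integer. It tends to $0$, so it vanishes for large $j$. By Theorem \ref{thm-S}, $\ip{\lambda_2-\lambda_1}{T^{-k}w}=0$ for all $k$. Then $z_{12}$ is trivial, which is impossible.

So the $\tau_i$ are distinct. We claim that there are integers $a_1,\dots,a_s$ with
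$$
\sum_{i}a_iT^{-\tau_i}=0,\qquad b:=\sum_ia_i\ne0 .
$$
Otherwise some linear functional $\varphi$ on $M_n(\Q)$ equals $1$ at every $T^{-\tau_i}$. The sequence $\varphi(T^{-k})-1$ would then have infinitely many zeros and tend to $-1$ as $k\to\infty$. Since no eigenvalue of $T$ is a root of unity, this contradicts Theorem \ref{thm-S}.

For $j>s$ and $w\in W_0$, we now have
$$
z_j(w)^b=\prod_{i\le s}z_{ij}(w)^{a_i}=e\Big(-\sum_{i\le s}a_i\ip{\lambda_i}{T^{-K_j-\tau_i}w}\Big).
$$
Let $\beta$ list the coordinates of $\lambda_1,\dots,\lambda_s$. For any $\delta>0$, this identity gives $z_j(w)\in e(\Q+E_\delta(\beta))$ for large $j$. By Lemma \ref{lem-complex}, the $z_j$ take finitely many values. If $\psi$ occurs infinitely often, then letting $j\to\infty$ in the identity gives $\psi^b=1$.
\end{proof}

\begin{Prop}\label{prop-tame}
In cases {\rm (I)} and {\rm (II)}, condition \eqref{IZ} holds.
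\end{Prop}

\begin{proof}
Since $W$ is free and $\psi$ has finite order, $\psi=e(\alpha)$ for a homomorphism $\alpha:W\to\Q$. By \eqref{eq-z},
\begin{equation}\label{eq-cong}
\ip{\lambda_j-\lambda_i}{T^{-k_{ij}}w}\in\alpha(w)+\Z\qquad(i<j,\ w\in W).
\end{equation}
These relations survive if a $\Q$-linear map $\R\to\Q$ fixing $1$ is applied to all coordinates. So we may assume $\lambda_i\in\Q^n$.

For a prime $p$, put $W_p=W\otimes\Z_p\subset\Z_p^n$, and extend $\alpha$ linearly to $W_p$. Then \eqref{eq-cong} holds for $w\in W_p$ with $\Z_p$ in place of $\Z$. Let $U_p=\bigcap_{k\ge1}T^k\Z_p^n$. We claim that
\begin{equation}\label{eq-claim}
\alpha(w)\in\Z_p\qquad\text{for all }w\in W_p\cap U_p .
\end{equation}
Fix such a $w$. The module $L=\sum_{k\in\Z}\Z_pT^{-k}w$ is contained in $\Z_p^n$. Hence $L$ and all its submodules are finitely generated.

\medskip

\noindent\underline{\textbf{Case (I).}} For large $j$, the vector $T^{-k_j}w$ is a $\Z_p$-combination of the $T^{-k_i}w$, $i<j$. Subtracting \eqref{eq-cong} for the pairs $(i,j+1)$ and $(i,j)$ gives $\ip{\lambda_{j+1}-\lambda_j}{T^{-k_i}w}\in\Z_p$. So $\ip{\lambda_{j+1}-\lambda_j}{T^{-k_j}w}\in\Z_p$, which proves \eqref{eq-claim}.

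\medskip

\noindent\underline{\textbf{Case (II).}} Consider a finite relation $\sum_iT^{-\tau_i}w_i=0$ with $w_i\in W$. Adding the relations \eqref{eq-cong}, we find that for large $j$ the numbers $\sum_i\ip{\lambda_i}{T^{-K_j-\tau_i}w_i}$ lie in one coset of $\Z$. They tend to $0$, so they are eventually $0$. By Theorem \ref{thm-S},
\begin{equation}\label{eq-rel}
\sum_i\ip{\lambda_i}{T^{-k-\tau_i}w_i}=0\qquad\text{for all }k\in\Z .
\end{equation}
Every relation with $w_i\in W_p$ is a $\Q_p$-combination of relations with $w_i\in W$. So \eqref{eq-rel} holds for these as well.

Choose $s$ such that every $T^{-\tau_j}w$ can be written as $\sum_{i\le s}a_{ij}T^{-\tau_i}w$ with $a_{ij}\in\Z_p$. Then \eqref{eq-rel} gives
$$
\ip{\lambda_j}{T^{-k-\tau_j}w}=\sum_{i\le s}a_{ij}\ip{\lambda_i}{T^{-k-\tau_i}w}\qquad(j>s,\ k\in\Z).
$$
Hence there is $c$ with $\ip{\lambda_j}{L}\subset p^{-c}\Z_p$ for all $j$. There are only finitely many homomorphisms $L\to p^{-c}\Z_p/\Z_p$. So $\ip{\lambda_j-\lambda_i}{L}\subset\Z_p$ for some $i<j$, and \eqref{eq-cong} proves \eqref{eq-claim}.

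\medskip

We deduce that $\psi$ is trivial on $W\cap T^k\Z^n$ for some $k\ge1$. If not, choose $w_k\in W\cap T^k\Z^n$ with $\alpha(w_k)\notin\Z$ for each $k$. The denominators in $\alpha(W)$ are bounded, so there is a prime $p$ with $\alpha(w_k)\notin\Z_p$ for infinitely many $k$. A limit point of these $w_k$ in the compact group $W_p$ violates \eqref{eq-claim}.

For this $k$, we may regard $\psi$ as a character of a subgroup of $\Z^n/T^k\Z^n$, and extend it to the whole group. The extension is $e(\ip{\xi}{\cdot})$ for some $\xi$ with $T^{*k}\xi\in\Z^n$. As $\psi\in\X$, every block contributes $0$ to $m(\xi)$. Thus $\widehat\mu$ vanishes at the integer point $M^{*rk}\xi$.
\end{proof}

\subsection{The third pattern.}\label{sub-wild}

Let $F$ be a number field with a $p$-adic absolute value $|\cdot|_p$. Let $t\geq1$ and $\gamma_0=1,\gamma_1,\dots,\gamma_t\in F^*$. Assume that no quotient $\gamma_l/\gamma_{l'}$ $(l\ne l')$ is a root of unity, and that
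$$
\eta:=\max_{l\ge1}|\gamma_l|_p<1 .
$$
Let $\G$ be the shift-invariant space of sequences $b_0+\sum_{l\ge1}P_l(k)\gamma_l^k$, where $b_0\in F$, $P_l\in F[x]$ and $\deg P_l<n$. The next lemma says that members of $\G$, however large their coefficients, cannot come very close to many prescribed values at widely spaced points.

\begin{Lem}\label{lem-padic}
There is $s$, depending only on the data above, with the following property. Let $c_1,\dots,c_s\in F$ and $g_j\in\G$, and let the integers $k_{ij}$, $i\le s$, satisfy {\rm (III)}. If
$$
|g_j(k_{ij})-c_i|_p=O(\eta^{k_{ij}})\qquad(j\to\infty,\ 1\le i\le s),
$$
then the $c_i$ are not all distinct.
\end{Lem}

\begin{proof}
In this proof $C$ denotes constants depending only on the data above, and not on $s$ or the $c_i$. The $O$-constants may depend on everything except $j$. Suppose that the $c_i$ are distinct. After passing to a subsequence and renumbering the $c_i$, we have $0<k_{1j}<\dots<k_{sj}$. We take $j$ large, drop it from the notation, and put
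$$
\kappa=k_{s-1},\qquad \Delta_i=\kappa-k_i\quad(i\le s-1).
$$

Let $\phi_0=1,\phi_1,\phi_2,\dots$ be the basis of $\G$ formed by $1$ and the sequences $k^a\gamma_l^k$. By Theorem \ref{thm-S}, there is $R\ge2$ such that no non-zero member of $\G$ has $R$ zeros. If $I$ is a set of $R$ integers in $[-X,X]$, the matrix $(\phi_\nu(x))_{x\in I,\nu}$ therefore has full column rank. Its entries have height at most $CX$. Cramer's rule and \eqref{eq-Liou} give $\beta_{\nu,x}\in F$ such that every $g=\sum b_\nu\phi_\nu$ satisfies
\begin{equation}\label{eq-interp}
b_\nu=\sum_{x\in I}\beta_{\nu,x}\,g(x),\qquad h(\beta_{\nu,x})\le CX,\qquad|\beta_{\nu,x}|_p\le e^{CX}.
\end{equation}

\medskip

\noindent{\it Step 1: the $\Delta_i$ decrease geometrically.} Let $i+R\le s-1$. Apply \eqref{eq-interp} to $g(k_i+\cdot)$, with $I=\{k_{i'}-k_i:i\le i'<i+R\}$ and $X=\Delta_i-\Delta_{i+R}$. The values $g(k_{i'})$ are $p$-adically bounded, so all coefficients of $g(k_i+\cdot)$ are $O(e^{CX})$. For $\nu\ge1$ and $x\ge\Delta_i$ we have $|\phi_\nu(x)|_p\le\eta^{\Delta_i}$. Hence
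$$
0<|c_s-c_{s-1}|_p=|g(k_s)-g(k_{s-1})|_p=O(e^{CX}\eta^{\Delta_i}).
$$
Since $X\to\infty$, we get $\Delta_i\le C_1X$ for large $j$, where $C_1\ge2$ depends only on the data. That is, $\Delta_{i+R}\le(1-1/C_1)\Delta_i$.

Let $0<\varepsilon<1/2$ be small in terms of the data, as required below. Choose a multiple $J$ of $R$ with $(1-1/C_1)^{J/R}\le\varepsilon$, and set
$$
i_0=J+1,\qquad i_1=2J+2,\qquad s=i_1+R .
$$
Since $\Delta_1\le\kappa$, we obtain
\begin{equation}\label{eq-scales}
\Delta_{i_0}\le\varepsilon\kappa,\qquad\Delta_{i_1}\le\varepsilon\Delta_{i_0+1}\le\varepsilon\Delta_{i_0}.
\end{equation}
In particular $k_i\ge\kappa/2$ for $i\ge i_0$.

\medskip

\noindent{\it Step 2: the approximation becomes an identity.} Write $g(\kappa+\cdot)=\sum b_\nu\phi_\nu$. Use \eqref{eq-interp} with $I=\{-\Delta_i:i_1\le i\le s-1\}$ and $X=\Delta_{i_1}$, and define
$$
\widetilde b_\nu=\sum_{i=i_1}^{s-1}\beta_{\nu,-\Delta_i}\,c_i .
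$$
Then $h(\widetilde b_\nu)\le C\Delta_{i_1}+O(1)$ and $|\widetilde b_\nu-b_\nu|_p=O(e^{C\Delta_{i_1}}\eta^{\kappa/2})$. For $i\in\{i_0,i_0+1\}$, put
$$
y_i=\sum_\nu\widetilde b_\nu\,\phi_\nu(-\Delta_i)-c_i\in F .
$$
Comparing $y_i$ with $g(k_i)-c_i$ and using \eqref{eq-scales}, we find
$$
|y_i|_p=O(e^{C\varepsilon\kappa}\eta^{\kappa/2}),\qquad h(y_i)\le C\varepsilon\kappa+O(1).
$$
If $\varepsilon$ is small enough, \eqref{eq-Liou} forces $y_i=0$ for large $j$.

\medskip

\noindent{\it Step 3: conclusion.} The equation $y_i=0$ has the form $\sum_{l=0}^tB_l\gamma_l^{-\Delta_i}=0$ with $B_0=\widetilde b_0-c_i$. By \eqref{eq-scales},
$$
h(B_l)\le C\varepsilon\Delta_i+O(\log\Delta_i).
$$
If $C\varepsilon<\varepsilon_0$, Lemma \ref{lem-moving} gives $B_0=0$ for large $j$. So $c_{i_0}=\widetilde b_0=c_{i_0+1}$, a contradiction.
\end{proof}

\begin{Prop}\label{prop-wild}
In case {\rm (III)}, $f_w$ has a resonant divisor for some $w\in W_0$.
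\end{Prop}

\begin{proof}
By Lemma \ref{lem-zj}, we may assume that $z_{ij}=z_j$. No $z_j$ is trivial, so we may also assume that one $w\in W_0$ has $z_j(w)\ne1$ for all $j$. Write $z_j(w)=e(\alpha_j)$ and $u_i(k)=\ip{\lambda_i}{T^{-k}w}$. Then
\begin{equation}\label{eq-u}
u_j(k_{ij})-u_i(k_{ij})\in\alpha_j+\Z\qquad(i<j).
\end{equation}
As $\alpha_j\notin\Z$, the sequences $u_i$ are distinct. Color the pair $i<j$ by the monic polynomial $f\in\Q[x]$ of least degree with $f(S)(u_j-u_i)=0$. It is a non-constant divisor of $f_w$. By Ramsey's theorem, we may assume that $f$ is the same for all pairs. Subtracting $u_1$ from every $u_i$, we may assume that $f(S)u_i=0$ for all $i$.

Suppose that $f$ is not resonant. Then for some prime $p\mid f(0)$, it has a simple root $\theta\in\Qb_p$ whose absolute value is smaller than those of its other distinct roots $\theta_1,\dots,\theta_{t-1}$. Note that $|\theta|_p<1$. Let $F\subset\Qb_p$ be the splitting field of $f$ over $\Q$, and put
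$$
\gamma_l=\theta/\theta_l\quad(1\le l<t),\qquad\gamma_t=\theta .
$$
The roots of $f$ are eigenvalues of $T$, so these data satisfy the assumptions of Lemma \ref{lem-padic}. Let $s$ be the number it provides.

Let $f_0$ be the minimal polynomial of $\theta$ over $\Q$. By the minimality of $f$,
\begin{equation}\label{eq-nonzero}
(f/f_0)(S)(u_{i'}-u_i)\ne0\qquad(i<i'\le s).
\end{equation}
Given finitely many non-zero real numbers, there is a $\Q$-linear map $\R\to\Q$ which fixes $1$ and annihilates none of them. Applying such a map to all $u_i(k)$ and $\alpha_j$, we may assume that these numbers are rational, while keeping \eqref{eq-u}, \eqref{eq-nonzero} and $f(S)u_i=0$. Now write
$$
u_i(k)=c_i\theta^{-k}+\sum_{l<t}P_{il}(k)\theta_l^{-k},\qquad c_i\in F,\ P_{il}\in F[x].
$$
The numbers $c_1,\dots,c_s$ are distinct. Indeed, if $c_i=c_{i'}$, then by Galois conjugation no root of $f_0$ occurs in the rational sequence $u_{i'}-u_i$, contrary to \eqref{eq-nonzero}.

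The sequences $g_j(k)=\theta^k(u_j(k)-\alpha_j)$ belong to $\G$. For $i\le s<j$ and $k=k_{ij}$, relation \eqref{eq-u} gives
$$
g_j(k)-c_i\in\sum_{l<t}P_{il}(k)\gamma_l^k+\gamma_t^k\,\Z .
$$
So $|g_j(k_{ij})-c_i|_p=O(\eta^{k_{ij}})$, which contradicts Lemma \ref{lem-padic}.
\end{proof}

Lemma \ref{lem-types} and Propositions \ref{prop-tame} and \ref{prop-wild} together prove Theorem \ref{thm-nec}.

\section{Resonant matrices}\label{sec-res}

We now show that resonance always produces infinite bi-zero sets.

\begin{theorem}\label{thm-suff}
Let $v\in\Z^n\setminus\{0\}$, let $f$ be a resonant divisor of $f_v$, and let $\ell$ be a prime not dividing $f(0)$. Then there are $\lambda_1,\lambda_2,\dots\in\Q^n$ and integers $k_{ij}\ge1$ such that
$$
\ip{\lambda_j-\lambda_i}{T^{-k_{ij}}v}\in\frac1\ell+\Z\qquad\text{for all }i<j .
$$
\end{theorem}

\subsection{Proof of Theorem \ref{thm-suff}.}
Since $T$ is expanding, $|f(0)|>1$, and so $t=\deg f\ge2$. For a field $K\supset\Q$, let $\U(K)$ be the space of sequences $u:\Z\to K$ with $f(S)u=0$. We identify it with $K^t$ through the initial values $u(0),\dots,u(t-1)$.

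Every $u\in\U(\Q)$ has the form $u(k)=\ip{\lambda}{T^{-k}v}$ with $\lambda\in\Q^n$. Indeed, the vectors $T^av$, $0\le a<\deg f_v$, are independent, so we can arrange equality at these values $k=-a$, and $f_v(S)$ annihilates both sides. It is therefore enough to construct suitable sequences $u_j\in\U(\Q)$.

\medskip

We use Skolem's $p$-adic interpolation. Let $\Sigma$ be the set of primes dividing $\ell f(0)$. For $p\in\Sigma$, call a root of $f$ in $\Qb_p$ {\it small} if it has the least absolute value. There are at least two small roots, counted with multiplicity. For $p\ne\ell$ this is resonance, and for $p=\ell$ all roots are units. The small roots are the roots of a factor of $f$ over $\Q_p$. Hence $\U(\Q_p)=\U'\oplus\U''$, where $\U'$ involves only the small roots, $\U''$ involves only the others, and $\dim\U'\ge2$.

Choose $b\ge1$ and integers $a_p$ such that $|p^{a_p}\theta^{-b}-1|_p\le p^{-2}$ for every $p\in\Sigma$ and every small root $\theta$. Then $a_\ell=0$. Let $u=u'+u''\in\U(\Q_p)$. Since $(p^{a_p}\theta^{-b})^k=\exp(k\log(p^{a_p}\theta^{-b}))$, there is a power series $\widetilde u$ over $\Q_p$, convergent on $\Z_p$, with $\widetilde u(k)=p^{a_pk}u'(bk)$ for $k\in\Z$. We have
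\begin{equation}\label{eq-asym}
p^{a_pk}u(bk)-\widetilde u(k)\to0\quad\text{in }\Q_p\text{ as }k\to+\infty .
\end{equation}

The linear map $u\mapsto\widetilde u$ is injective on $\U'$, because distinct roots of $f$ have distinct $b$-th powers. So its image contains two independent series $\varphi_1,\varphi_2$. Their Wronskian is non-zero at some $\kappa\in\Z_p$, and then $\varphi_2(\kappa)\varphi_1-\varphi_1(\kappa)\varphi_2$ has a simple zero at $\kappa$. Thus, for every $p\in\Sigma$, we can fix $y_p\in\U(\Q_p)$ such that $\widetilde y_p$ has a simple zero in $\Z_p$. Define
\begin{align*}
\Omega_p&=\{u\in\U(\Q_p):\ \widetilde u\text{ has a simple zero in }\Z_p\}\qquad(p\in\Sigma,\ p\ne\ell),\\
\Omega_\ell&=\{u\in\U(\Q_\ell):\ \widetilde u(\kappa)\in\tfrac1\ell+\Z_\ell\text{ for some }\kappa\in\Z_\ell\}.
\end{align*}
By Hensel's lemma, a simple zero persists under small perturbations of the series. Hence all these sets are open.

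\begin{Lem}\label{lem-step}
Let $O_p\subset\Omega_p$, $p\in\Sigma$, be non-empty open sets. There are an integer $k\ge1$ and non-empty open sets $O_p'\subset O_p$ such that $u(bk)\in\frac1\ell+\Z_p$ for all $p\in\Sigma$ and all $u\in O_p'$.
\end{Lem}

\begin{proof}
Pick $x_p\in O_p$, and a point $\kappa_p\in\Z_p$ as in the definition of $\Omega_p$. By the Chinese remainder theorem, we can let $k\to+\infty$ through integers which tend to $\kappa_p$ in $\Z_p$ for every $p\in\Sigma$. By \eqref{eq-asym}, eventually $x_\ell(bk)\in\frac1\ell+\Z_\ell$.

Let $p\ne\ell$. The series $\widetilde x_p$ has finitely many zeros in $\Z_p$. So some shift $y$ of $x_p$ by a multiple of $b$ has $\widetilde y(\kappa_p)\ne0$. By \eqref{eq-asym}, $x_p(bk)/y(bk)\to\widetilde x_p(\kappa_p)/\widetilde y(\kappa_p)=0$. Hence eventually
$$
x_p-\frac{x_p(bk)}{y(bk)}\,y\in O_p ,
$$
and the value of this sequence at $bk$ is $0\in\frac1\ell+\Z_p$. Fix one sufficiently late $k$. Then the open sets $O_p'=\{u\in O_p:u(bk)\in\frac1\ell+\Z_p\}$ are all non-empty.
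\end{proof}

Let $\Z_\Sigma=\Z[1/(\ell f(0))]$. We construct $u_1=0,u_2,\dots\in\U(\Q)$, with initial values in $\Z_\Sigma$, such that for all $i<j$,
\begin{equation}\label{eq-ind}
u_j-u_i\in\Omega_p\quad(p\in\Sigma),\qquad (u_j-u_i)(k_{ij})\in\tfrac1\ell+\Z\quad\text{for some }k_{ij}\ge1 .
\end{equation}
Suppose that $u_1,\dots,u_s$ have been found. We first check that the open sets $O_p=\bigcap_{i\le s}(u_i+\Omega_p)$ are non-empty. Let $a$ be a large integer.

If $p\ne\ell$, then $u_s+p^ay_p\in O_p$. Indeed, $p^ay_p\in\Omega_p$, and $u_s-u_i$ lies in the open set $\Omega_p$ for $i<s$. If $p=\ell$, then each series $\widetilde y_\ell-\ell^a(\widetilde u_i+\frac1\ell)$ has a zero in $\Z_\ell$ by Hensel's lemma. So $\ell^{-a}y_\ell\in O_\ell$.

Now apply Lemma \ref{lem-step} to the sets $O_p-u_i$ for $i=1,\dots,s$ in turn, shrinking $O_p$ each time. We obtain positive integers $k_{i,s+1}$ and non-empty open sets $O_p'\subset O_p$ with
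$$
(u-u_i)(k_{i,s+1})\in\tfrac1\ell+\Z_p\qquad(i\le s,\ p\in\Sigma,\ u\in O_p').
$$
The ring $\Z_\Sigma$ is dense in $\prod_{p\in\Sigma}\Q_p$. So there is $u_{s+1}$ with initial values in $\Z_\Sigma$ which lies in every $O_p'$. As $f$ is monic and $f(0)$ is a unit of $\Z_\Sigma$, all values of $u_1,\dots,u_{s+1}$ lie in $\Z_\Sigma$. Therefore $(u_{s+1}-u_i)(k_{i,s+1})-\frac1\ell$ is integral at every prime. This gives \eqref{eq-ind} for $j=s+1$, and Theorem \ref{thm-suff} follows.\qquad$\Box$

\subsection{Proofs of Theorems \ref{thm-collinear} and \ref{main-theorem}.}
For $\D=\{0,1,\dots,q-1\}v$ with equal weights,
\begin{equation}\label{eq-mask}
m(\xi)=0\iff\ip{\xi}{v}\in\tfrac1q\Z\setminus\Z .
\end{equation}

\begin{Lem}\label{lem-gcd}
For this digit set, \eqref{IZ} holds if and only if $\gcd(q,f_v(0))>1$.
\end{Lem}

\begin{proof}
By \eqref{eq-mask}, condition \eqref{IZ} holds if and only if $M^{-k}v\notin\Z_p^n$ for some prime $p\mid q$ and some $k\ge1$. Since $M$ is integral, we may replace $M$ by $T$ here. If $p\nmid f_v(0)$, then $T^{-1}v\in\Z_p[T]v$, and so all $T^{-k}v$ lie in $\Z_p^n$. If $p\mid f_v(0)$, then $T^{-1}$ has an eigenvalue of absolute value greater than $1$ on the cyclic space $\Q_p[T]v$. In that case the vectors $T^{-k}v$ are $p$-adically unbounded.
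\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-collinear}]
Every non-zero $w\in\D-\D$ has $f_w=f_v$. So necessity follows from Theorem \ref{thm-nec} and Lemma \ref{lem-gcd}. If $\gcd(q,f_v(0))>1$, sufficiency follows from Lemmas \ref{lem-gcd} and \ref{lem-easy}. If the gcd is $1$ and $f_v$ has a resonant divisor, apply Theorem \ref{thm-suff} with a prime $\ell\mid q$. By \eqref{eq-mask}, the $\lambda_j$ form an infinite bi-zero set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-theorem}]
If $M$ is non-resonant, then (ii) follows from Theorem \ref{thm-nec} and Lemma \ref{lem-easy}. Assertion (B) then follows from \eqref{eq-LL}. If $6\mid\det M$, assertion (B) is vacuous.

Let $M$ be resonant. Choose $v\in\Z^n$ such that $f_v$ is the minimal polynomial of $T$. Let $q$ be a prime not dividing $\det M$, and let $\D=\{0,1,\dots,q-1\}v$. By Theorem \ref{thm-collinear}, $\mu_{M,\D}$ has an infinite bi-zero set. By Lemma \ref{lem-gcd}, condition \eqref{IZ} fails. So (ii) is false. If in addition $6\nmid\det M$, we can take $q\in\{2,3\}$. Then $\#\D=q\notin\mathcal S(M)$, and (B) is false.
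\end{proof}

\section{Concluding Remark}\label{sec-final}

Resonance is easy to decide for the usual families of matrices.

\begin{Prop}\label{prop-ex}
Let $M\in M_n(\Z)$ be expanding, with characteristic polynomial $P$.
\begin{enumerate}
\item[(i)] If some power of $M$ is scalar, then $M$ is non-resonant.
\item[(ii)] If $\gcd(P(0),P'(0))=1$, then $M$ is non-resonant.
\item[(iii)] If $M$ is not diagonalizable over $\C$, then $M$ is resonant.
\item[(iv)] Let $M$ be diagonalizable with integer eigenvalues. Then $M$ is resonant if and only if the set of their moduli has a non-empty subset in which each element divides the least common multiple of the others.
\end{enumerate}
\end{Prop}

\begin{proof}
In (i), $T$ is scalar, and its minimal polynomial $x-c$, $|c|>1$, is not resonant. In (ii), for each prime $p\mid\det M$, exactly one eigenvalue of $M$, counted with multiplicity, is a non-unit in $\Qb_p$. The same is then true of $T$. So any non-constant monic divisor $f$ of its minimal polynomial has exactly one non-unit root at each $p\mid f(0)$.

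In (iii), $T$ is not diagonalizable either. Its minimal polynomial is divisible by the square of a non-constant monic polynomial, and such a square is resonant. In (iv), the roots of the minimal polynomial of $T$ are simple and correspond to the distinct moduli. The stated condition says that, for each prime dividing some member of the subset, the highest exponent occurs at least twice.
\end{proof}

\begin{example}
For $M=3I_n$ and for $M=\operatorname{diag}(3,9,27)$, every digit set with $3\nmid\#\D$ gives a measure $\mu_{M,\D}$ with only finite bi-zero sets. For $\D=\{0,(1,1,1)^*\}$, there is an infinite bi-zero set when $M=\operatorname{diag}(3,5,15)$, and there is none when $M=\operatorname{diag}(3,5,7)$.

A prime determinant does not ensure (B). The polynomial $x^2+5x+5$ has two distinct real roots less than $-1$, and its roots have the same $5$-adic absolute value. Its companion matrix is therefore resonant.
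\end{example}

Two questions are not settled here. First, for a resonant matrix and a general digit set we do not have a necessary and sufficient condition. We know only that, if \eqref{IZ} fails, an infinite bi-zero set must follow pattern (III). Second, our arguments show that bi-zero sets are finite, but they do not bound their cardinalities.

\end{document}
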